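\documentclass{elsarticle}

\usepackage{amsthm, amsmath, amssymb, mathrsfs}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Can}{{}^\omega 2}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\leL}{\leq_{\mathsf{L}}}
\newcommand{\leW}{\leq_{\mathsf{W}}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dif}[2]{{#1}\text{-}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
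\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\title{Wadge ranks beyond the Borel sets: ultrapowers and projective cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Determinacy \sep Wadge hierarchy \sep projective ordinals \sep difference hierarchy

\MSC 03E15 \sep 03E60
\end{keyword}

\begin{abstract}
Assuming $\AD+\DC$, we compute lengths of initial segments of the Wadge hierarchy as ultrapowers. For $n \geq 1$, the order type of the $\bD^1_{2n+1}$ degrees is the ultraproduct of the lightface ordinals $\delta^1_{2n+1}(x)$ by Martin's measure. For $0<\eta<\bd^1_{2n+1}$, the class of $\omega\cdot\eta$-differences of $\bP^1_{2n+1}$ sets has as its rank the ultrapower of $\bd^1_{2n+1}$ by the partition measure on $\eta$-sequences. As a consequence, every uncountable regular cardinal below $\aleph_{\varepsilon_0}$ is located in the Wadge hierarchy.
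\end{abstract}

\maketitle

\section{Introduction}

For subsets $A,B$ of the Baire space $\RR={}^\omega\omega$, write $A \leW B$ if $A$ is a continuous preimage of $B$. Under $\AD+\DC$ the resulting \emph{Wadge degrees} are well-ordered, once each degree is identified with its dual. So a selfdual boldface pointclass $\bL$ has a \emph{length} $o(\bL)$, the order type of the degrees it contains, and a nonselfdual pointclass $\bG$ has a \emph{Wadge rank} $o(\bG\cap\breve{\bG})$. Our aim is to compute these ordinals inside the projective hierarchy.

Wadge \cite{wadge} carried out the computation for the Borel sets; in terms of the Veblen functions, $o(\bD^1_1)=\varphi_{\omega_1}(1)$. Two classical results go further. Martin proved that $o(\bD^1_{2n})=\bd^1_{2n+1}$ for $n\geq1$ (see \cite{vanwesep, kechrisnote}). Kechris and Martin proved that the class $\dif{\omega}{\bP^1_1}$ of decreasing $\omega$-differences of coanalytic sets has rank $\omega_2$ (see \cite{steelclosure}, and Kihara \cite{kihara} for a proof). For the odd levels, \cite{vanwesep} gives only the bounds $\bd^1_{2n+1}<o(\bD^1_{2n+1})<\bd^1_{2n+2}$, and Motto Ros points to the missing value in his study of large reducibilities \cite{mottoros}. We will prove the following.

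\begin{enumerate}
\item The Lipschitz rank of \emph{every} set of reals is the ultraproduct, by Martin's cone measure $\m$, of its ranks with respect to $x$-recursive reductions (Theorem \ref{los}).

\item Let $\delta^1_n(x)$ be the supremum of the order types of the $\Delta^1_n(x)$ wellorderings of $\omega$. For every $n\geq2$, even or odd,
\[ o(\bD^1_n)=[x\mapsto\delta^1_n(x)]_\m . \]
A corresponding formula holds for every existential pointclass in the sense of \cite{mottoros} other than $\bS^1_1$, with no assumption of scales or uniformization (Theorem \ref{exist} and Corollary \ref{odd}).

\item Let $n\geq1$ and $0<\eta<\bd^1_{2n+1}$. The Wadge rank of $\dif{(\omega\cdot\eta)}{\bP^1_{2n+1}}$ is the ultrapower of $\bd^1_{2n+1}$ by the partition measure on $\eta$-sequences (Theorem \ref{main}).

\item The ranks of the classes $\dif{\rho}{\bP^1_{2n+1}}$, for $\rho<\bd^1_{2n+1}$ an infinite regular cardinal, are exactly the regular cardinals strictly between $\bd^1_{2n+1}$ and $\bd^1_{2n+3}$ (Corollary \ref{regular}). In particular $\dif{\omega}{\bP^1_{2n+1}}$ has rank $\bd^1_{2n+2}$, and
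\[ \dif{\omega}{\bP^1_3},\qquad \dif{\omega_1}{\bP^1_3},\qquad \dif{\omega_2}{\bP^1_3} \]
have ranks $\aleph_{\omega+2}$, $\aleph_{\omega\cdot2+1}$ and $\aleph_{\omega^\omega+1}$.
\end{enumerate}

The last item combines the third with Jackson's analysis of the cardinals below $\aleph_{\varepsilon_0}$. The value in the second item is an ultrapower rather than a closed term like Wadge's, and there is a reason for this: for $n\geq1$ the ordinal $o(\bD^1_{2n+1})$ cannot be reached from smaller ordinals by any function definable in a model $L[z]$ (Corollary \ref{indisc}). We do not compute the ranks of the successor levels of the difference hierarchy above $\bP^1_{2n+1}$.

Several ideas are borrowed. All our upper bounds are localized forms of the Martin--Monk proof of well-foundedness. The game in Lemma \ref{contraction} is a variant of Martin's game for partition properties (see \cite{jacksonhandbook}), and the reading of decreasing differences as processes with mind changes follows \cite{kihara}. The study of such hierarchies on a cone of Turing degrees goes back to Martin and Steel \cite{steeljump}, and Kihara and Montalb\'an \cite{km} matched the Wadge degrees with the uniformly invariant many-one degrees on a cone. For even $n$, the second item amounts by Martin's theorem to $[x\mapsto\delta^1_n(x)]_\m=\bd^1_{n+1}$, an identity for which we claim no novelty.

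\section{Basic facts and local ranks}

We work in $\ZF+\AD+\DC$, and refer to \cite{kechris, mosch, vanwesep} for standard material. Tuples of reals are coded coordinatewise, so that the first $k$ digits of $(x,y)$ code the first $k$ digits of $x$ and of $y$. We write $x\oplus y$ for the real with $x$ on the even places and $y$ on the odd ones. If $T$ is a well-founded tree, $\rk(s,T)$ is the rank of the node $s$ and $\rk(T)$ is the rank of the root.

A map $\sigma\colon\RR\to\RR$ is \emph{Lipschitz} if $\sigma(x)\res k$ always depends only on $x\res k$. It is a \emph{contraction} if even $\sigma(x)\res(k+1)$ depends only on $x\res k$. Contractions are the maps given by strategies for player I, and we identify them with reals. Every contraction has a fixed point. For fixed $e$, the map $y\mapsto e\oplus y$ is a contraction.

Let $\leL$ be reducibility by Lipschitz maps. Put $B\prec A$ if there are contractions $\sigma^0,\sigma^1$ reducing $B$ and $\neg B$, respectively, to $A$. By determinacy, $B\prec A$ holds exactly when neither $A\leL B$ nor $A\leL\neg B$, and $\prec$ is the strict part of $\leL$. It is well-founded by the Martin--Monk theorem. Let $\|A\|$ be the rank of $A$ in $\prec$, and let
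\[ \ell(\bL)=\sup\{\|A\|+1\mid A\in\bL\}. \]
By the Steel--Van Wesep theorem, $A\leW\neg A$ implies $A\leL\neg A$. Moreover each Wadge degree is an interval of Lipschitz degrees of order type at most $\omega_1$. Hence $o(\bL)\leq\ell(\bL)\leq\omega_1\cdot o(\bL)$ for selfdual $\bL$, and so
\begin{equation}\label{ol}
\text{if $\omega_1\cdot\alpha<\ell(\bL)$ for all $\alpha<\ell(\bL)$, then $o(\bL)=\ell(\bL)$.}
\end{equation}

It will be convenient to see $\|A\|$ as the rank of a tree.

\begin{defin}
A \emph{node} is a finite sequence $a=\langle(\sigma^0_j,\sigma^1_j)\mid j<k\rangle$ of pairs of contractions. For a binary sequence $s$ of length $j\leq k$, let $\sigma_s=\sigma_0^{s(0)}\circ\dots\circ\sigma_{j-1}^{s(j-1)}$. The \emph{test pairs} of $a$ are the pairs $(\sigma_{s\cat0},\sigma_{s\cat1})$, for $s$ of length less than $k$. A pair $(g,g')$ \emph{flips} $A$ if $g(u)\in A\iff g'(u)\notin A$ for all $u$. We let $T(A)$ be the tree of the nodes all of whose test pairs flip $A$.
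\end{defin}

Given $a$, put $A_0=A$ and $A_{j+1}=(\sigma^0_j)^{-1}(A_j)$. By induction on $k$, we have $a\in T(A)$ if and only if each pair $(\sigma^0_j,\sigma^1_j)$ witnesses $A_{j+1}\prec A_j$; in that case $\sigma_s^{-1}(A)$ is $A_j$ or $\neg A_j$ for every $s$ of length $j$. Therefore $\rk(T(A))=\|A\|$.

Let $b=\langle(\sigma^0_j,\sigma^1_j)\mid j<\omega\rangle$ be an infinite sequence of pairs of contractions. For $t\in\Can$ there is a unique sequence of reals with $u_j=\sigma_j^{t(j)}(u_{j+1})$ for all $j$, and we put $u_b(t)=u_0$. Since $u_{j+1}$ depends only on the digits of $t$ beyond the $j$-th,
\begin{equation}\label{adj}
\begin{split}
&\text{if $t,t'$ differ exactly at $j$, then $\{u_b(t),u_b(t')\}=\{g(u),g'(u)\}$}\\
&\text{for some real $u$ and some test pair $(g,g')$ of $b\res(j+1)$.}
\end{split}
\end{equation}
Call two points of $\Can$ \emph{adjacent} if they differ in exactly one place. As all sets have the Baire property, a set with no two adjacent points is meager, a set invariant under finite changes is meager or comeager, and a well-ordered union of meager sets is meager.

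If $\nu$ is a countably complete ultrafilter and $f$ is an ordinal-valued function, $[f]_\nu$ denotes the ordinal represented by $f$ in the ultrapower, which is well-founded by $\DC$. We write $j_\nu(\alpha)$ for the ordinal represented by the constant $\alpha$. For a real $z$, {\L}o\'s's theorem holds for the ultrapower of $L[z]$, and this ultrapower is $L[z]$. So $f\mapsto[f]_\nu$ commutes with all ordinal operations definable in $L[z]$ from $z$.

Martin's measure $\m$ is the ultrafilter on the Turing degrees generated by the cones. We identify functions on the degrees with Turing invariant functions on $\RR$. We will use Martin's lemma on pointed perfect trees (see \cite{mss}) in the following form.

\begin{lemma}[Martin]\label{pointed}
Suppose that $\bigcup_{e<\omega}X_e\subseteq\RR$ is cofinal for $\leq_T$. Then there are $e<\omega$, a real $z$ and a continuous $p\colon\RR\to X_e$ such that $p(u)\equiv_T(u,z)$ for all $u$.
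\end{lemma}

\begin{defin}
Put $B\prec_xA$ if $B\prec A$ is witnessed by contractions recursive in $x$. The \emph{local rank} $\|A\|_x$ is the rank of $A$ in $\prec_x$.
\end{defin}

Thus $\|A\|_x$ is the rank of the tree of $x$-recursive nodes in $T(A)$. It is a countable ordinal and depends only on the degree of $x$. If $B$ reduces to $A$ by an $x$-recursive Lipschitz map, then every $\prec_x$-predecessor of $B$ is one of $A$, and so $\|B\|_x\leq\|A\|_x$.

\begin{theorem}\label{los}
For every $A\subseteq\RR$ we have $\|A\|=[x\mapsto\|A\|_x]_\m$.
\end{theorem}

\begin{proof}
Write $r_A(x)=\|A\|_x$ and argue by induction on $\|A\|$. If $B\prec A$ then $r_B<r_A$ on a cone, so $[r_A]_\m\geq\|A\|$. For the converse, let $g$ be invariant with $g<r_A$ on a cone. It is enough to find $B\prec A$ such that $g\leq r_B$ on a cone.

For each $x$ in the first cone there are $x$-recursive contractions $\sigma^0_x,\sigma^1_x$ witnessing $B_x\prec A$ for some set $B_x$ with $g(x)\leq\|B_x\|_x$. Take those with the least pair of indices. All values of $\sigma^0_x$ have the same first digit $k_x$. By Lemma \ref{pointed} there is a continuous $p$, with $p(u)\equiv_T(u,z)$, on whose range both indices are constant and $k_x$ has a constant value $k$.

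Suppose first that $A\leL\neg A$, and let $B=\{y\mid k\cat y\in A\}$. The contraction $y\mapsto k\cat y$ and its composition with a Lipschitz reduction of $\neg A$ to $A$ witness $B\prec A$. For $x$ in the range of $p$, deleting the first digit of $\sigma^0_x$ gives an $x$-recursive Lipschitz reduction of $B_x$ to $B$.

Suppose now that $A\not\leL\neg A$, so that $A\not\leW\neg A$. Let $B=\{(u,y)\mid y\in B_{p(u)}\}$. The maps $(u,y)\mapsto\sigma^i_{p(u)}(y)$ are continuous, so both $B$ and $\neg B$ are Wadge reducible to $A$. Hence $A$ reduces to neither of them, that is, $B\prec A$. For $x=p(u)$, the map $y\mapsto(u,y)$ is an $x$-recursive Lipschitz reduction of $B_x$ to $B$.

In both cases $g(x)\leq\|B_x\|_x\leq r_B(x)$ on the range of $p$, which meets every degree above that of $z$.
\end{proof}

\section{Existential pointclasses and their lengths}

Following \cite{mottoros}, call a boldface pointclass $\bG\neq\mathscr{P}(\RR)$ \emph{existential} if it contains the clopen sets and is closed under projections, countable unions and countable intersections. Let $\bD_\bG=\bG\cap\breve\bG$, and let $\F_\bG$ be the set of the functions with graph in $\bG$. By \cite[Proposition 3.1]{mottoros} these are exactly the $\bD_\bG$-measurable functions, and $\bD_\bG$ is closed under preimages by them.

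In this section $\bG$ is an existential pointclass different from $\bS^1_1$. By Wadge's lemma, $\bD_\bG$ then contains all analytic and coanalytic sets.

\begin{defin}
A Turing invariant $f\colon\RR\to\omega_1$ is \emph{$\bG$-bounded} if there is $H\in\F_\bG$, all of whose values are well-founded trees on $\omega$, such that $f(x)\leq\rk(H(x))$ on a cone.
\end{defin}

The main point is that local ranks of $\bD_\bG$ sets are $\bG$-bounded, although deciding whether a pair flips a set takes a universal real quantifier. We will remove from the tree of all nodes just enough to make it well-founded.

\begin{lemma}\label{prune}
If $A\in\bD_\bG$, then $x\mapsto\|A\|_x$ is $\bG$-bounded.
\end{lemma}

\begin{proof}
Enumerate the pairs of $x$-recursive contractions in a way that is Borel in $x$. Finite sequences of integers then name the $x$-recursive nodes, and each $b\in{}^\omega\omega$ names an infinite sequence of pairs, for which we keep the notation $u_b$. The names of the nodes in $T(A)$ form a tree $C_x$ on $\omega$ of rank $\|A\|_x$.

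For $t\in\Can$ and a tree $S$ on $\omega$, define a subtree $D(x,t,S)$ of $S$. If $S$ is well-founded, let $D(x,t,S)=S$. Otherwise let $b$ be the leftmost branch of $S$. Remove $b\res(j+1)$ and its extensions whenever there are finite modifications $t',t''$ of $t$ which differ exactly at $j$ and satisfy
\[ u_b(t')\in A\iff u_b(t'')\in A. \]
The leftmost branch is measurable for the $\sigma$-algebra generated by the analytic sets, so $D\in\F_\bG$. By \eqref{adj}, no element of $C_x$ is ever removed.

Fix $x$ and $S$. The tree $D(x,t,S)$ is unaffected by finite changes of $t$, so it has a constant value $D^*(x,S)$ on a comeager set. If $S$ is ill-founded, then $D^*(x,S)\neq S$. Indeed, split the set of those $t$ for which nothing is removed according to whether $u_b(t)\in A$. Neither piece contains adjacent points, so both are meager.

Iterate $D^*(x,\cdot)$ starting from ${}^{<\omega}\omega$, taking intersections at limit stages. After countably many steps we reach a well-founded tree containing $C_x$. For comeager many $t$, the iteration of $D(x,t,\cdot)$ produces the same sequence of trees. For arbitrary $t$, let $W(x,t)$ be the tree at which the iteration of $D(x,t,\cdot)$ stabilizes if this tree is well-founded, and let $W(x,t)=\{\emptyset\}$ otherwise. The iteration stabilizes at $S$ if and only if there are a countable wellordering and a sequence of trees along it which obeys the recursion and ends with the fixed point $S$. This is a $\bG$ condition, so $W\in\F_\bG$. We have shown that
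\begin{equation}\label{generic}
\text{for every $x$, }\ \|A\|_x\leq\rk(W(x,t))\ \text{ for comeager many $t$.}
\end{equation}

It remains to eliminate $t$. We claim that the set
\[ X=\{(x,t)\mid\|A\|_{(x,t)}\leq\rk(W(x,t))\} \]
is cofinal for $\leq_T$. Given $y$, the function $t_0\mapsto\|A\|_{(y,t_0)}$ has a constant value $\alpha$ on a comeager subset of $\Can$. Since $\oplus$ is a homeomorphism of $\Can\times\Can$ onto $\Can$, also $\|A\|_{(y,t_0,t)}=\alpha$ for comeager many pairs $(t_0,t)$. By the Kuratowski--Ulam theorem there is $x=(y,t_0)$ such that $\|A\|_{(x,t)}=\alpha=\|A\|_x$ for comeager many $t$. By \eqref{generic}, $(x,t)\in X$ for some $t$. This proves the claim.

Let $p\colon\RR\to X$ and $z$ be given by Lemma \ref{pointed}. Then $\|A\|_u\leq\rk(W(p(u)))$ for all $u\geq_Tz$, so $H=W\circ p$ is as required.
\end{proof}

\begin{theorem}\label{exist}
For every existential pointclass $\bG\neq\bS^1_1$,
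\[ o(\bD_\bG)=\ell(\bD_\bG)=\{[f]_\m\mid f\text{ is $\bG$-bounded}\}. \]
\end{theorem}

\begin{proof}
The set on the right is downward closed, so it is an ordinal $\lambda$. Theorem \ref{los} and Lemma \ref{prune} give $\ell(\bD_\bG)\leq\lambda$.

Conversely, let $H$ witness that $f$ is $\bG$-bounded. Write the digits of a real $v$ as $v(i)=2m_i+c_i$ with $c_i<2$. For $s\in H(x)$, put $v\in B_{x,s}$ if $\sum_{i<k}c_i$ is odd, where $k$ is largest such that $s\cat\langle m_0,\dots,m_{k-1}\rangle\in H(x)$. If $s\cat m\in H(x)$, the recursive contractions $v\mapsto(2m+c)\cat v$, for $c=0,1$, witness $B_{x,s\cat m}\prec_xB_{x,s}$. Hence $\|B_{x,\emptyset}\|_x\geq\rk(H(x))$. The set $A=\{(x,v)\mid v\in B_{x,\emptyset}\}$ is in $\bD_\bG$, and $\|A\|_x\geq\|B_{x,\emptyset}\|_x$ for every $x$. By Theorem \ref{los}, $\|A\|\geq[f]_\m$. So $\ell(\bD_\bG)=\lambda$.

Finally, if $f$ is $\bG$-bounded then so is $x\mapsto\omega_1^x\cdot f(x)$, because the hyperjump is in $\F_\bG$. Since $[x\mapsto\omega_1^x]_\m\geq\omega_1$, we can apply \eqref{ol}.
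\end{proof}

The theorem fails for $\bS^1_1$: there the set on the right is $\omega_1$, by $\bS^1_1$-boundedness.

\begin{corollary}\label{odd}
For every $n\geq2$ we have $o(\bD^1_n)=[x\mapsto\delta^1_n(x)]_\m$.
\end{corollary}

\begin{proof}
Note that $\delta^1_n(x)$ is the least ordinal above the ranks of all well-founded $\Delta^1_n(x)$ trees on $\omega$. If $H$ is $\Delta^1_n(z)$, then $\rk(H(x))<\delta^1_n(x)$ for all $x\geq_Tz$. Conversely, suppose that $f(x)<\delta^1_n(x)$ on a cone. Lemma \ref{pointed} gives a map $p$, a $\Sigma^1_n$ formula and a $\Pi^1_n$ formula such that, for every $u$, both formulas define from $p(u)$ the same well-founded tree $H(u)$, of rank at least $f(p(u))$. This $H$ shows that $f$ is $\bS^1_n$-bounded. Now apply Theorem \ref{exist}.
\end{proof}

\begin{corollary}\label{indisc}
Let $n\geq3$ and $z\in\RR$. Then $o(\bD^1_n)$ is closed under every ordinal function definable in $L[z]$ from $z$. In particular $\varphi_{\bd^1_{2k+1}}(1)<o(\bD^1_{2k+1})$ for $k\geq1$, so Wadge's formula does not lift to the higher odd levels.
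\end{corollary}

\begin{proof}
Let $y=z^\#$, and let $H$ witness that $f$ is $\bS^1_n$-bounded. The next cardinal of $L[y]$ above $[f]_\m$ is represented by $x\mapsto(f(x)^+)^{L[y]}$. On a cone this function is at most $\omega_1^{L[y,H(x)]}$, an ordinal recursive in $(y,H(x))^\#$. The sharp function is $\bD^1_3$, so the function is again $\bS^1_n$-bounded. Thus $\lambda=o(\bD^1_n)$ is an uncountable cardinal of $L[z^\#]$, and therefore $L_\lambda[z]$ is an elementary substructure of $L[z]$. For the last assertion recall that $\bd^1_{2k+1}<o(\bD^1_{2k+1})$.
\end{proof}

\section{Difference classes and regular cardinals}

Fix $n\geq1$, and write $\bP$, $\bS$, $\bD$, $\delta$ for $\bP^1_{2n+1}$, $\bS^1_{2n+1}$, $\bD^1_{2n+1}$, $\bd^1_{2n+1}$. For $C\subseteq\delta$ and $0<\eta<\delta$, let $[C]^\eta$ be the set of the functions $F\colon\eta\to C$ \emph{of the correct type}. This means that $F(\xi)=\sup_kf(\omega\cdot\xi+k)$ for some strictly increasing $f\colon\omega\cdot\eta\to\delta$. We will use three groups of known facts.

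\begin{enumerate}
\item[(P1)] (See \cite{mosch}.) The cardinal $\delta$ is regular, and $\delta=\kappa^+$ for a cardinal $\kappa$ such that all $\bS$ sets are $\kappa$-Suslin. Well-founded $\bS$ relations have rank less than $\delta$. The class $\bP$ has the reduction property and $\bS$ has the separation property. A complete $\bP$ set $P$, fixed from now on, carries a $\bP$-norm $\psi$ onto $\delta$. The sets $P^\alpha=\{y\in P\mid\psi(y)<\alpha\}$, for $\alpha<\delta$, are in $\bD$, and each $\bS$ subset of $P$ is contained in one of them.

\item[(P2)] The classes $\bS$ and $\bP$, and hence $\bD$, are closed under unions and intersections of length less than $\delta$. For unions of $\bS$ sets this follows from the Coding Lemma, and for unions of $\bP$ sets it is due to Harrington and Kechris \cite{hk}.

\item[(P3)] (Kunen for $n=1$, Jackson in general; see \cite{jacksonad, jacksonhandbook}.) The cardinal $\delta$ has the weak partition property. Consequently, for $0<\eta<\delta$ the sets $[C]^\eta$, with $C$ club in $\delta$, generate a $\delta$-complete ultrafilter $\mu_\eta$ on $[\delta]^\eta$. For infinite regular $\rho<\delta$, the clubs generate a normal measure $\nu_\rho$ on the ordinals below $\delta$ of cofinality $\rho$.
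\end{enumerate}

We first need a way of approximating many $\bP$ sets at once.

\begin{lemma}\label{local}
Let $X\subseteq Q\in\bP$. If $X\cap D\in\bP$ for every $\bD$ set $D\subseteq Q$, then $X\in\bP$.
\end{lemma}

\begin{proof}
Otherwise Wadge's lemma gives a continuous $g$ with $\neg P=g^{-1}(X)$. By separation there is $D\in\bD$ with $g[\neg P]\subseteq D\subseteq Q$. Then $\neg P=g^{-1}(X\cap D)\in\bP$, a contradiction.
\end{proof}

\begin{lemma}\label{resolution}
Every sequence $\langle Q_i\mid i<\delta\rangle$ of $\bP$ sets has a \emph{resolution}: an array $\langle Q^\alpha_i\mid i,\alpha<\delta\rangle$ of $\bD$ sets $Q_i^\alpha\subseteq Q_i$, nondecreasing in $\alpha$, such that every $\bS$ subset of $Q_i$ is contained in some $Q_i^\alpha$.
\end{lemma}

\begin{proof}
The set $\{(w,y)\mid w\in P\wedge y\in Q_{\psi(w)}\}$ meets each $P^\alpha\times\RR$ in a $\bP$ set, by (P2). So it is in $\bP$ by Lemma \ref{local}, applied inside $P\times\RR$. Let $\pi$ reduce it continuously to $P$, and put
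\begin{align*}
E^\beta_i&=\{y\mid\exists w\,(\psi(w)=i\wedge\pi(w,y)\in P^\beta)\}\in\bS,\\
I^\beta_i&=\{y\mid\forall w\,(\psi(w)=i\Rightarrow\pi(w,y)\in P^\beta)\}\in\bP.
\end{align*}
Then $I^\beta_i\subseteq E^\beta_i\subseteq Q_i$, and by (P1) every $\bS$ subset of $Q_i$ lies in some $I^\beta_i$. Given $i$ and $\alpha$, let $\alpha^*<\delta$ be the least ordinal above $\alpha$ such that each $E_i^\beta$ with $\beta<\alpha^*$ lies in some $I^\gamma_i$ with $\gamma<\alpha^*$. The set
\[ Q^\alpha_i=\bigcup\nolimits_{\beta<\alpha^*}E^\beta_i=\bigcup\nolimits_{\beta<\alpha^*}I^\beta_i \]
is in $\bD$ by (P2), and these sets form a resolution.
\end{proof}

From now on fix $0<\eta<\delta$, and let $\theta=\omega\cdot\eta$ and $\mu=\mu_\eta$. Limit ordinals count as even.

\begin{defin}
A \emph{counter} is a function $N\colon\RR\to\theta+1$ such that $\{N>\zeta\}\in\bP$ for all $\zeta<\theta$. It is \emph{terminating} if it omits the value $\theta$. The class $\dif{\theta}{\bP}$ consists of the sets $\{y\mid N(y)\text{ is odd}\}$, for $N$ a counter. We let $\bD_\theta$ be the class of the sets $A$ such that both $A$ and $\neg A$ are in $\dif{\theta}{\bP}$.
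\end{defin}

This is the usual decreasing difference class, $N(y)$ being the first place at which $y$ leaves a decreasing $\theta$-sequence of $\bP$ sets. If $N$ is a counter, the sets $\{N\geq\zeta\}$ are in $\bP$ by (P2). So $\min(N+1,\theta)$ is a counter, and so is the minimum of two counters.

\begin{lemma}\label{counters}
\begin{enumerate}[i)]
\item $A\in\bD_\theta$ if and only if $A=\{y\mid N(y)\text{ is odd}\}$ for a terminating counter $N$.
\item There is a counter $M$ such that every counter has the form $M\circ\tau$ for some contraction $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a terminating $N$ defines $A$, then $N+1$ defines $\neg A$. Conversely, let $N$ define $A$ and let $N'$ define $\neg A$. At each point exactly one of them is odd. The counter $\min(N,N'+1)$ equals $N$ where $N<N'$, and equals $N'+1$ where $N'<N$. So it is terminating and defines $A$.

For part \textit{ii)}, let $w\mapsto|w|$ be the rank function of a $\bD$ prewellordering of $\RR$ of length $\theta$, and let $U\subseteq\RR^3$ be universal for $\bP$. Let $M(e\oplus y)$ be the least $|w|$ such that $(e,y,w)\notin U$, or $\theta$ if there is no such $w$. This is a counter. For any counter $L$, the set $\{(y,w)\mid L(y)>|w|\}$ is in $\bP$ by (P2), so it is a section $U_e$. Then $L(y)=M(e\oplus y)$.
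\end{proof}

Fix $M$ as in part \textit{ii)}. Since contractions have fixed points, the set defined by $M$ is not in $\bD_\theta$. Thus $\dif{\theta}{\bP}$ is nonselfdual, and its Wadge rank is $o(\bD_\theta)$.

We begin with the upper bound. We replace the statement that a pair flips $A$ by $\bD$ statements indexed by the ordinals below $\delta$, and show that $\eta$ of them are enough for the Martin--Monk argument.

\begin{proposition}\label{upper}
If $A\in\bD_\theta$ then $\|A\|<j_\mu(\delta)$. If $\theta$ is a regular cardinal, then also $\|A\|<j_{\nu_\theta}(\delta)$.
\end{proposition}

\begin{proof}
Let $N$ be a terminating counter defining $A$. Take a resolution of the sets $Q_\zeta=\{N\geq\zeta\}$, for $\zeta<\theta$, and write $Q_\zeta^{<\alpha}=\bigcup_{\beta<\alpha}Q_\zeta^\beta$. If $\zeta$ is zero or a limit, then $\bigcap_{\zeta'<\zeta}Q^\beta_{\zeta'}$ is a $\bD$ subset of $Q_\zeta$. So there is a club $C_0$ of limit ordinals such that
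\begin{equation}\label{limitstep}
\bigcap\nolimits_{\zeta'<\zeta}Q^\beta_{\zeta'}\subseteq Q_\zeta^{<\alpha}\quad\text{whenever $\beta<\alpha\in C_0$ and $\zeta<\theta$ is zero or a limit.}
\end{equation}

For $\beta,\gamma<\delta$, let $K_{\beta,\gamma}$ be the set of the pairs of contractions $(g,g')$ such that, for all $\zeta<\theta$ and all $u$,
\[ g(u)\in Q^\beta_\zeta\wedge g'(u)\in Q^\beta_\zeta\ \Longrightarrow\ g(u)\in Q^\gamma_{\zeta+1}\vee g'(u)\in Q^\gamma_{\zeta+1}. \]
This is a $\bP$ set. Suppose that $(g,g')$ flips $A$, so that $N(g(u))\neq N(g'(u))$ for all $u$. Then the $\bD$ set $g^{-1}(Q^\beta_\zeta)\cap g'^{-1}(Q^\beta_\zeta)$ is covered by the $\bP$ sets $g^{-1}(Q_{\zeta+1})$ and $g'^{-1}(Q_{\zeta+1})$. By reduction it splits into $\bD$ sets $D,D'$ such that $g[D]\cup g'[D']$ is a $\bS$ subset of $Q_{\zeta+1}$. As $\delta$ is regular, it follows that for every $\beta$ there is $\gamma$ with $(g,g')\in K_{\beta,\gamma}$.

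Now take a resolution $\langle K^\epsilon_{\beta,\gamma}\rangle$ of the sets $K_{\beta,\gamma}$. Call a pair \emph{$\alpha$-certified} if it belongs to
\[ \bigcap\nolimits_{\beta<\alpha}\ \bigcup\nolimits_{\gamma,\epsilon<\alpha}K^\epsilon_{\beta,\gamma}. \]
This set is in $\bD$, and each pair which flips $A$ is $\alpha$-certified for a club of $\alpha$. For $F\colon\eta\to\delta$, let $T_F$ be the tree of the nodes all of whose test pairs are $F(\xi)$-certified for every $\xi<\eta$. By (P2), $T_F\in\bD$.

We claim that $T_F$ is well-founded whenever $F\colon\eta\to C_0$ is nondecreasing and
\begin{equation}\label{schedule}
\text{for every $\xi<\eta$, either $\sup\nolimits_{\xi'<\xi}F(\xi')<F(\xi)$ or $\cof(F(\xi))>\omega\cdot\xi$.}
\end{equation}
Suppose that $b$ is an infinite branch of $T_F$. For $\zeta=\omega\cdot\xi+k<\theta$ put
\[ Y_\zeta=\{t\in\Can\mid u_b(t)\in Q_\zeta^{<F(\xi)}\}. \]
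We show by induction on $\zeta$ that $Y_\zeta$ is comeager. Let $k=0$, and let $t$ be in the comeager set $\bigcap_{\zeta'<\zeta}Y_{\zeta'}$. By either alternative of \eqref{schedule}, there is a single $\beta<F(\xi)$ with $u_b(t)\in Q^\beta_{\zeta'}$ for all $\zeta'<\zeta$. So $t\in Y_\zeta$ by \eqref{limitstep}. To pass from $\zeta=\omega\cdot\xi+k$ to $\zeta+1$, let $t,t'\in Y_\zeta$ be adjacent. Both $u_b(t)$ and $u_b(t')$ lie in $Q^\beta_\zeta$ for some $\beta<F(\xi)$. The test pair given by \eqref{adj} is $F(\xi)$-certified, so it is in $K_{\beta,\gamma}$ for some $\gamma<F(\xi)$. Hence $t$ or $t'$ is in $Y_{\zeta+1}$. Thus $Y_\zeta\setminus Y_{\zeta+1}$ has no adjacent points and is meager. This completes the induction. But now any $t\in\bigcap_{\zeta<\theta}Y_\zeta$ satisfies $N(u_b(t))=\theta$, which is impossible. The claim is proved, and by (P1) we also get $\rk(T_F)<\delta$.

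Every $F\in[C_0]^\eta$ satisfies \eqref{schedule}, and each $a\in T(A)$ belongs to $T_F$ for $\mu$-almost all $F$. So
\[ a\mapsto[F\mapsto\rk(a,T_F)]_\mu \]
maps $T(A)$ into $j_\mu(\delta)$ and decreases strictly along extensions. Hence $\|A\|<j_\mu(\delta)$. If $\theta$ is regular, then \eqref{schedule} also holds for the constant function with value $\alpha$, for each $\alpha\in C_0$ of cofinality $\theta$. The same argument then applies with $\nu_\theta$ in place of $\mu$.
\end{proof}

For the lower bound we need a counterpart of Lemma \ref{pointed} for the measure $\mu$. Let $V=\{M=\theta\}$, and fix a resolution of the sets $V_\zeta=\{M>\zeta\}$, for $\zeta<\theta$. For $v\in V$, $\zeta<\theta$ and $\xi<\eta$ put
\[ f_v(\zeta)=\min\{\alpha\mid v\in V^\alpha_\zeta\},\qquad F_v(\xi)=\sup\nolimits_k\,(f_v(\omega\cdot\xi+k)+1). \]
Call $X\subseteq V$ \emph{large} if $\mu$-almost every $F$ equals $F_v$ for some $v\in X$. Since $\mu$ is an ultrafilter, it is equivalent to ask that for every club $C$ there be $v\in X$ with $F_v\in[C]^\eta$.

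\begin{lemma}\label{Vlarge}
The set $V$ is large.
\end{lemma}

\begin{proof}
Given a club $C$, define for $\zeta<\theta$
\[ X_\zeta=\bigcup\nolimits_{\alpha\in C}\Big(\Big(\bigcap\nolimits_{\zeta'<\zeta}V^\alpha_{\zeta'}\Big)\setminus V^\alpha_\zeta\Big). \]
Then $\{M=\zeta\}\subseteq X_\zeta\subseteq\{M\geq\zeta\}$. If $D\subseteq\{M\geq\zeta\}$ is in $\bD$, there is $\alpha_0\in C$ such that $D\subseteq V^{\alpha_0}_{\zeta'}$ for all $\zeta'<\zeta$. On $D$ the terms of the union with $\alpha>\alpha_0$ add nothing, so $X_\zeta\cap D\in\bD$. By Lemma \ref{local}, $X_\zeta\in\bP$.

Let $L(y)$ be the least $\zeta$ such that $y\notin X_\zeta$, or $\theta$ if there is none. This is a counter, so $L=M\circ\tau$ for a contraction $\tau$. The fixed point $v$ of $\tau$ satisfies $L(v)=M(v)$. This common value cannot be an ordinal $\zeta<\theta$, because $\{M=\zeta\}\subseteq X_\zeta$. So $v\in V$ and $v\in X_\zeta$ for all $\zeta$. Hence for each $\zeta$ there is $\alpha\in C$ with $f_v(\zeta')\leq\alpha<f_v(\zeta)$ for all $\zeta'<\zeta$. It follows that $f_v$ is strictly increasing and $F_v\in[C]^\eta$.
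\end{proof}

\begin{lemma}\label{contraction}
Let $X\subseteq V$ be large. There are a contraction $\sigma$, with range contained in the closure $\overline X$, and a club $C$ such that:
\begin{enumerate}[i)]
\item if $v\notin V$ then $M(\sigma(v))>M(v)$;
\item if $v\in V$ then $\sigma(v)\in X$;
\item if $v\in V$ and $F_v\in[C]^\eta$ then $F_{\sigma(v)}=F_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with an observation. Let $Z$ be closed, and let $\tau$ be continuous with $M(\tau(v))\geq M(v)$ for all $v\in Z$. Each $\tau[Z\cap V^\beta_\zeta]$ is a $\bS$ subset of $V_\zeta$, so there is $c\colon\delta\to\delta$ such that $\tau[Z\cap V^\beta_\zeta]\subseteq V_\zeta^{c(\beta)}$ for all $\zeta$ and $\beta$. Thus $f_{\tau(v)}\leq c\circ f_v$ for $v\in Z\cap V$. If $C$ is the club of the limit ordinals closed under $c$, we get
\begin{equation}\label{slow}
F_{\tau(v)}\leq F_v\text{ pointwise, whenever $v\in Z\cap V$ and $F_v\in[C]^\eta$.}
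\end{equation}

Consider the game in which I plays $v'$ and II plays $v$. Player I wins if $v'\in\overline X$ and one of the following holds:
\begin{itemize}
\item $M(v')>M(v)$;
\item $v\in V$, $v'\in X$ and $F_v\leq F_{v'}$ pointwise.
\end{itemize}
A winning strategy $\tau$ for II would satisfy the hypothesis of the observation with $Z=\overline X$. As $X$ is large, there would be $v'\in X$ with $F_{v'}\in[C]^\eta$, and by \eqref{slow} this $v'$ would defeat $\tau$. So I has a winning strategy $\sigma$. Parts \textit{i)} and \textit{ii)} are immediate, as is $F_v\leq F_{\sigma(v)}$ for $v\in V$. The observation, applied to $\sigma$ and $Z=\RR$, gives part \textit{iii)}.
\end{proof}

To a terminating counter $N$ we attach the set
\[ A(N)=\{(y,w)\mid\min(N(y),M(w))\text{ is odd}\}\in\bD_\theta. \]

\begin{lemma}\label{step}
Let $N,N'$ be terminating counters. If there is a contraction $\tau$ such that $N(\tau(y))>N'(y)$ for all $y$, then $A(N')\prec A(N)$.
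\end{lemma}

\begin{proof}
Let $L(y,w)=\min(N'(y),M(w))$, and for $i=0,1$ choose a contraction $\tau_i$ with $M\circ\tau_i=L+i$. Since $L(y,w)+i\leq N(\tau(y))$, the contractions $(y,w)\mapsto(\tau(y),\tau_i(y,w))$ reduce $A(N')$ and its complement, respectively, to $A(N)$.
\end{proof}

\begin{proposition}\label{lower}
For every $\Phi\colon[\delta]^\eta\to\delta$ there is $A\in\bD_\theta$ such that $\|A\|\geq[\Phi]_\mu$.
\end{proposition}

\begin{proof}
Let $R$ be a tree on $\omega\times\kappa$ projecting onto $\neg P$, and let $R_y\subseteq{}^{<\omega}\kappa$ be its section at $y$. Thus $y\in P$ if and only if $R_y$ is well-founded. The ranks $\rk(R_y)$, for $y\in P$, are unbounded in $\delta$. Indeed, by (P2) and induction on $\gamma<\delta$, for every $s$ the set of the $y$ such that $s$ has rank at most $\gamma$ in $R_y$ is in $\bD$, whereas $P\notin\bD$.

A \emph{state} is a pair $(h,s)$, where $h\colon\RR\to\RR$ is continuous, $h[V]\subseteq P$, and $s\in R_{h(v)}$ for all $v\in\RR$. The state \emph{dominates} $\Phi$ if for $\mu$-almost every $F$ there is $v\in V$ such that
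\[ F_v=F\quad\text{and}\quad\rk(s,R_{h(v)})\geq\Phi(F). \]

We first show that every $\Phi$ is dominated by some state. Partition the sequences $F\cat\gamma\in[\delta]^{\eta+1}$ according to whether $\Phi(F)<\gamma$. A homogeneous club $C$ must give the positive answer. Let $G(\alpha)$ be the least point of $C$ of cofinality $\omega$ above $\alpha$. Then $\Phi(F)<G(\sup F)$ for all $F\in[C]^\eta$. Now let I play $v$ and II play $y$, and let II win if
\[ v\in V\ \Longrightarrow\ y\in P\wedge\rk(R_y)\geq G(\sup F_v). \]
The range of a winning strategy for I would be an analytic subset of $V$, hence a subset of $\bigcap_{\zeta<\theta}V_\zeta^\alpha$ for some $\alpha<\delta$. The ordinals $G(\sup F_v)$ would be bounded below $\delta$ on this range, and II could defeat the strategy by playing $y\in P$ with $\rk(R_y)$ large enough. So II has a winning strategy $h$, and $(h,\emptyset)$ dominates $\Phi$ by Lemma \ref{Vlarge}.

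Next we attach a counter to each state. Let $w\mapsto|w|_\kappa$ be the rank function of a $\bD$ prewellordering of $\RR$ of length $\kappa$. Let each real $u$ code a sequence $\bar u\in{}^\omega\kappa$ by the rule $\overline{w\oplus u}=|w|_\kappa\cat\bar u$. Put
\[ N_{h,s}(v,u)=\begin{cases}
M(v)&\text{if $s\cat\bar u$ is a branch of $R_{h(v)}$},\\
\max\{k\mid s\cat(\bar u\res k)\in R_{h(v)}\}&\text{otherwise.}
\end{cases} \]
Each condition $s\cat(\bar u\res k)\in R_{h(v)}$ defines a union of at most $\kappa$ many $\bD$ sets, so it is in $\bD$. Hence $N_{h,s}$ is a counter. It is terminating, because in the first case $h(v)\notin P$ and so $v\notin V$.

We prove, by induction on $[\Phi]_\mu$ and for all states at once, that
\[ \text{if $(h,s)$ dominates $\Phi$, then }\|A(N_{h,s})\|\geq[\Phi]_\mu. \]
Let $[\Psi]_\mu<[\Phi]_\mu$. For $\beta<\kappa$, let $X_\beta$ be the set of the $v\in V$ such that
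\[ F_v\in[\delta]^\eta,\qquad s\cat\beta\in R_{h(v)},\qquad\rk(s\cat\beta,R_{h(v)})\geq\Psi(F_v). \]
The union of the $X_\beta$ is large, so by $\delta$-completeness some $X_\beta$ is large. Apply Lemma \ref{contraction} to it, obtaining $\sigma$. The set $\{v\mid s\cat\beta\in R_{h(v)}\}$ is closed and contains $X_\beta$, so it contains the range of $\sigma$. Together with $\sigma[V]\subseteq X_\beta\subseteq V$, this shows that $(h\circ\sigma,s\cat\beta)$ is a state. It dominates $\Psi$: by Lemmas \ref{Vlarge} and \ref{contraction}, for almost every $F$ there is $v\in V$ with $F_v=F_{\sigma(v)}=F$, and $\sigma(v)\in X_\beta$.

Choose $w$ with $|w|_\kappa=\beta$, and consider the contraction $\tau(v,u)=(\sigma(v),w\oplus u)$. We check that
\[ N_{h,s}(\tau(v,u))>N_{h\circ\sigma,\,s\cat\beta}(v,u)\quad\text{for all $v,u$.} \]
If $s\cat\beta\cat\bar u$ is a branch of $R_{h(\sigma(v))}$, then $v\notin V$, and the inequality reads $M(\sigma(v))>M(v)$. If it is not a branch, both sides are finite and the left one exceeds the right one by $1$. Lemma \ref{step} and the inductive hypothesis now give
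\[ \|A(N_{h,s})\|>\|A(N_{h\circ\sigma,\,s\cat\beta})\|\geq[\Psi]_\mu. \]
As $\Psi$ was arbitrary, $\|A(N_{h,s})\|\geq[\Phi]_\mu$.
\end{proof}

\begin{theorem}\label{main}
Let $n\geq1$ and $\delta=\bd^1_{2n+1}$.
\begin{enumerate}[i)]
\item For $0<\eta<\delta$, the Wadge rank of $\dif{(\omega\cdot\eta)}{\bP^1_{2n+1}}$ is $j_{\mu_\eta}(\delta)$.
\item For every infinite regular $\rho<\delta$, the Wadge rank of $\dif{\rho}{\bP^1_{2n+1}}$ is $j_{\nu_\rho}(\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{upper} and \ref{lower} give $\ell(\bD_\theta)=j_\mu(\delta)$. Since $\delta$ is closed under ordinal multiplication, so is $j_\mu(\delta)$, and part \textit{i)} follows from \eqref{ol}.

For part \textit{ii)} take $\eta$ with $\theta=\rho$; that is, $\eta=1$ if $\rho=\omega$ and $\eta=\rho$ otherwise. The map $F\mapsto\sup F$ projects $\mu$ onto $\nu_\rho$, so $j_{\nu_\rho}(\delta)\leq j_\mu(\delta)=\ell(\bD_\theta)$. The reverse inequality is the second assertion of Proposition \ref{upper}.
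\end{proof}

Jackson proved that the regular cardinals strictly between $\delta=\bd^1_{2n+1}$ and $\bd^1_{2n+3}$ are exactly the ultrapowers $j_{\nu_\rho}(\delta)$, for $\rho<\delta$ infinite and regular, and that the projective ordinals have supremum $\aleph_{\varepsilon_0}$. The first of these ultrapowers is $j_{\nu_\omega}(\delta)=\bd^1_{2n+2}$, and for $n=1$ the three of them are $\aleph_{\omega+2}$, $\aleph_{\omega\cdot2+1}$ and $\aleph_{\omega^\omega+1}$ (see \cite{jacksonmemoir, jacksonhandbook, jl}). So Theorem \ref{main} yields:

\begin{corollary}\label{regular}
Let $n\geq1$. As $\rho$ ranges over the infinite regular cardinals below $\bd^1_{2n+1}$, the Wadge ranks of the classes $\dif{\rho}{\bP^1_{2n+1}}$ enumerate the regular cardinals strictly between $\bd^1_{2n+1}$ and $\bd^1_{2n+3}$. In particular, $\dif{\omega}{\bP^1_{2n+1}}$ has rank $\bd^1_{2n+2}$.
\end{corollary}

The remaining uncountable regular cardinals below $\aleph_{\varepsilon_0}$ are $\omega_1$, $\omega_2$ and the ordinals $\bd^1_{2n+1}$ for $n\geq1$. By the theorems of Wadge, Kechris--Martin and Martin, they are the ranks of $\bS^0_2$, $\dif{\omega}{\bP^1_1}$ and $\bS^1_{2n}$. Thus each uncountable regular cardinal below $\aleph_{\varepsilon_0}$ is the rank of an explicit pointclass. Between $\bS^1_2$ and $\bS^1_4$, Corollaries \ref{odd} and \ref{regular} give the following picture, with each class drawn above its rank:
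\begin{small}
\begin{equation}
\begin{array}{ccccccccccc}
\bS^1_2&&\bP^1_3&&\dif{\omega}{\bP^1_3}&&\dif{\omega_1}{\bP^1_3}&&\dif{\omega_2}{\bP^1_3}&&\bS^1_4\\
\bullet&\cdots&\bullet&\cdots&\bullet&\cdots&\bullet&\cdots&\bullet&\cdots&\bullet\\
\aleph_{\omega+1}&&[\delta^1_3(x)]_\m&&\aleph_{\omega+2}&&\aleph_{\omega\cdot2+1}&&\aleph_{\omega^\omega+1}&&\bd^1_5
\end{array}
\end{equation}
\end{small}

\end{document}
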